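\documentclass[12pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{enumerate}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Assumption}[Theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\cD}{\mathcal{D}}
\newcommand{\bD}{\bar{\mathcal{D}}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\HP}[1]{\mathscr{H}^{#1}}
\newcommand{\SP}[1]{\mathscr{S}^{#1}}
\newcommand{\ora}{\overrightarrow}
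\newcommand{\Var}{\mathrm{Var}}

\begin{document}

\title[Reflected BSDEs in simply connected planar domains]{A short proof of well-posedness for reflected BSDEs in simply connected planar domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Arnaudon, Chassagneux, Nadtochiy and Richou showed that a reflected backward stochastic differential equation (BSDE) with a Lipschitz generator has a unique solution if the domain is planar, bounded, simply connected, and convex in suitable local $C^2$ charts. We give a short proof of their theorem. An explicit Lyapunov function yields one stability estimate. For regular data, a penalization of bounded strength yields a solution on a short time interval. The stability estimate then gives uniqueness, continuation to the whole interval, and the passage to general data. The proof needs less integrability of the generator than the original one, and it bounds the density of the reflection term.
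\end{abstract}

\maketitle

\noindent Mathematics Subject Classification: 60H10, 60D05, 53C23

\section{Introduction}

\subsection{Motivation and main contributions}

A reflected BSDE prescribes the terminal value and the drift of an adapted process $Y$, and keeps $Y$ in the closure of a domain $\cD\subset\R^d$ by a force normal to the boundary. Pardoux and Peng \cite{PP} solved the unconstrained equation, and Gegout-Petit and Pardoux \cite{GP} treated convex domains. If $\cD$ is not convex, a conditional expectation of a $\bD$-valued variable may leave $\bD$, so the problem is nontrivial even with zero drift. Chassagneux, Nadtochiy and Richou \cite{CNR} obtained results for smooth, weakly star-shaped domains, with data that are either small or Markovian.

Arnaudon, Chassagneux, Nadtochiy and Richou \cite{ACNR} removed these restrictions for simply connected planar domains. Their starting point is that $\bD$, with its geodesic distance $\rho$, is a CAT(0) space. They establish a second-order expansion of $\rho^2$ by a case analysis of how planar geodesics meet the boundary. They then build a solution for Markovian data by alternating Fr\'echet means, as in \cite{K90}, with reflected ODEs. The limit is identified through a characterization of $\Gamma$-martingales by convex test functions. Several approximations and two nested fixed-point arguments, the last in a BMO space, complete their proof.

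We prove the same result (Theorems \ref{thm:unique} and \ref{thm:main}) by a shorter route, which rests on two observations.

The first is that no second-order expansion of $\rho^2$ is needed. We use the function
\begin{equation}\label{eq:Phi}
\Phi(x,y)=|x-y|^2+\frac{A\,\rho(x,y)^2}{M-V(x)-V(y)},
\qquad V(x)=\frac1{|\cD|}\int_{\cD}\rho(x,z)^2\,\ud z,
\end{equation}
where $A$ and $M$ are large constants. The Euclidean term controls the martingale parts of two solutions, but its normal derivative may have the wrong sign. The quotient corrects this sign, and it is convex for an elementary reason. Stability then follows much as in a convex domain.

The second is that, while the martingale integrand $Z$ and the generator are bounded, a bounded force is enough to keep $Y$ in $\bD$. A penalization of bounded strength has a one-sided Lipschitz constant that does not blow up. For data that are Lipschitz in the Brownian path, it therefore keeps $Z$ bounded, and converges, on a short interval. The stability estimate, applied to a solution and to its Cameron--Martin shifts, shows that the step can be repeated with a fixed length. The full generator is present throughout, so no further fixed-point argument is required.

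Several ingredients have precedents. From \cite{ACNR} we take the use of CAT(0) convexity for this problem, through an It\^o inequality and an exponential weight, and a device for approximating the terminal value. Lemma \ref{lem:log} is a version of results in \cite[Propositions 12 and 14]{BBK} and \cite{ACNR}. Correcting a boundary term by a function with positive normal derivative goes back to Lions and Sznitman \cite{LS}, and quotients resembling \eqref{eq:Phi} appear for positively curved targets in \cite{JK,K91}. Penalization is the method of \cite{GP,CNR}; ours follows the exact penalty principle of optimization \cite{Cl}. On manifolds without boundary, Darling \cite{Da} and Blache \cite{Bl} also proceed by bounding $Z$ for regular data and then approximating. For bounds on $Z$ through Malliavin derivatives, see \cite{CN,HR}.

No result of \cite{ACNR} or \cite{CNR} is used. Besides textbook material, we rely on the theorem of \cite{PP} and on the CAT(0) property of simply connected planar domains, which is also quoted in \cite{ACNR}.

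The rest of this section fixes the notation and the regularity of the domain. Section \ref{sec:geom} studies $\Phi$. Section \ref{sec:bsde} proves stability and uniqueness, and then existence.

\subsection{Notations}

We fix $T>0$ and a $d'$-dimensional Brownian motion $W$ on a complete probability space. Its augmented filtration is $(\cF_t)$, and $\E_t=\E[\,\cdot\,|\cF_t]$. Matrices carry the Frobenius norm. The space $\SP{p}$ consists of the continuous adapted processes $Y$ with $\sup_t|Y_t|\in L^p$. For $p=1,2$, the space $\HP{p}$ consists of the progressive processes in $L^p(\ud t\otimes\ud\P)$. We keep these symbols on subintervals of $[0,T]$. The variation of $K$ up to time $t$ is $\Var_t(K)$. For a vector semimartingale we put $\langle X\rangle=\sum_i\langle X^i\rangle$. We write $\ud U\ge\ud U'$ when $U-U'$ is nondecreasing.

For an open set $\cO$, we write $u\in C^1(\bar\cO)$ if $u$ is continuous on $\bar\cO$, is $C^1$ in $\cO$, and has a gradient that extends continuously to $\bar\cO$. The constant $C$ may change from line to line. It depends only on $\cD$, $T$ and the constant $L$ attached below to the data.

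\subsection{Framework}

Let $\cD\subset\R^d$ be bounded, open and connected, with $0\in\cD$. Let $\rho(x,y)$ be the infimum of the lengths of the curves from $x$ to $y$ in $\bD$. The exterior normal cone $\fn(x)$ at $x\in\bD$ is the polar of the tangent cone. That is, $\nu\in\fn(x)$ if and only if $\nu\cdot(y-x)\le o(|y-x|)$ as $y\to x$ in $\bD$. In particular, $\fn(x)=\{0\}$ for $x\in\cD$. The following assumption is always in force.

\begin{Assumption}\label{ass:R}
Each $x_0\in\partial\cD$ has an open neighborhood $U$, and a $C^2$ diffeomorphism $\phi$ from $U$ onto an open subset of $\R^d$, such that $\phi(\cD\cap U)$ is convex.
\end{Assumption}

This is property (R) of \cite{ACNR}, in the form used in Section 2 of that paper. We need four elementary consequences.

\begin{Proposition}\label{prop:R}
There are $\kappa,r>0$ for which the following hold.
\begin{enumerate}[(i)]
\item $|x-y|^2\le\rho(x,y)^2\le|x-y|^2+\kappa^2|x-y|^4$ for $x,y\in\bD$.
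\item $\nu\cdot(y-x)\le\kappa|\nu||y-x|^2$ for $x,y\in\bD$ and $\nu\in\fn(x)$.
\item For each $x\in\partial\cD$ there is a closed ball $B_x\subset\cD$ of radius $r$ such that $[x,z]\subset\bD$ for all $z\in B_x$.
\item There are smooth maps $J_\varepsilon:\R^d\to\R^d$ with $J_\varepsilon(\bD)\subset\cD$, which tend to the identity in $C^2$ as $\varepsilon\downarrow0$.
\end{enumerate}
\end{Proposition}

\begin{proof}
Take a chart $(U,\phi)$ at $x_0\in\partial\cD$. Shrink it so that $\phi(U)$ is a ball, $\phi$ is Lipschitz, and $\phi^{-1}$ has bounded second derivatives. The sets $Q=\phi(\cD\cap U)$ and $\phi(\bD\cap U)=\bar Q\cap\phi(U)$ are convex.

For $x,y\in\bD\cap U$, the curve $c_t=\phi^{-1}((1-t)\phi(x)+t\phi(y))$ lies in $\bD$, and $|\ddot c|\le\kappa|x-y|^2$ for some $\kappa$ depending on the chart. As $\dot c$ has mean $y-x$, we get $|\dot c_t-(y-x)|\le\kappa|x-y|^2$. Now (i) and (ii) follow for these points from
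\[
\rho(x,y)^2\le\int_0^1|\dot c_t|^2\ud t=|y-x|^2+\int_0^1|\dot c_t-(y-x)|^2\ud t,
\qquad \nu\cdot\dot c_0\le0.
\]
They are trivial near interior points, so by compactness they hold whenever $|x-y|$ is small enough. Since $\bD$ is compact and connected, $\rho$ is then bounded. Increasing $\kappa$ covers the remaining pairs.

Next choose $w$ with $q:=\phi(x_0)+D\phi(x_0)w\in Q$. Define $q'$ by $\phi(x+tw')=(1-t)\phi(x)+tq'$. Then $q'\to q$ as $x\to x_0$, $w'\to w$ and $t\downarrow0$. Since $Q$ is open and convex, there is $s>0$ such that
\[
x+tw'\in\cD\quad\text{if } x\in\bD\cap B(x_0,s),\ |w'-w|\le s,\ 0<t\le s.
\]
Cover $\partial\cD$ by finitely many such balls $B(x_i,s_i)$, with vectors $w_i$. This gives (iii) with $r=\min_i s_i^2$. Take smooth $\chi_i\ge0$, supported in $B(x_i,s_i)$, with $\sum_i\chi_i>0$ on $\partial\cD$. For small $\varepsilon$, the map $x\mapsto x+\varepsilon\chi_i(x)w_i$ sends $x\in\bD$ into $\cD$ if $\chi_i(x)>0$, and fixes it otherwise. The composition of these maps satisfies (iv).
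\end{proof}

\section{Geometry in dimension two}\label{sec:geom}

\subsection{Properties of the geodesic distance}

From now on we also assume the following.

\begin{Assumption}\label{ass:plane}
The domain $\cD$ is a simply connected subset of $\R^2$.
\end{Assumption}

\begin{Theorem}[{\cite[Theorem 4.4.1]{AKP}; see also \cite{Bi}}]\label{thm:cat}
The completion of a simply connected open subset of $\R^2$, with respect to its length metric, is a CAT(0) space.
\end{Theorem}

Applying $J_\varepsilon$ to curves shows that the length metric of $\cD$ is the restriction of $\rho$. By Proposition \ref{prop:R}(i), its completion is $(\bD,\rho)$. We use only the basic properties of CAT(0) spaces \cite[Sections II.1 and II.2]{BH}. Any $x,y\in\bD$ are joined by a unique geodesic $\gamma^{x,y}:[0,1]\to\bD$, meaning a shortest curve of constant speed, and it depends continuously on $(x,y)$. For geodesics $\gamma,\gamma'$ and $z\in\bD$, the functions
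\begin{equation}\label{eq:cat}
t\mapsto\rho(\gamma_t,\gamma'_t)
\quad\text{and}\quad
t\mapsto\rho(\gamma_t,z)^2-t^2\rho(\gamma_0,\gamma_1)^2
\quad\text{are convex.}
\end{equation}
Segments in $\bD$ are geodesics. Hence, in the ordinary sense, $\rho$ is convex on every ball in $\cD\times\cD$, and $\rho(\cdot,z)^2-|\cdot|^2$ is convex on every ball in $\cD$.

\begin{Lemma}\label{lem:log}
The limit $\ora{xy}:=\lim_{j\to\infty}2^j(\gamma^{x,y}_{2^{-j}}-x)$ exists and is continuous on $\bD\times\bD$. It satisfies
\begin{equation}\label{eq:log}
|\ora{xy}-(y-x)|\le2\kappa\rho(x,y)^2,
\qquad \nu\cdot\ora{xy}\le0\quad\text{for }\nu\in\fn(x).
\end{equation}
Moreover, $\rho^2\in C^1(\bD\times\bD)$, with gradient $-2(\ora{xy},\ora{yx})$.
\end{Lemma}

\begin{proof}
If $p$ is the geodesic midpoint of $a$ and $b$, Proposition \ref{prop:R}(i) gives
\[
|2p-a-b|^2=2|p-a|^2+2|p-b|^2-|a-b|^2\le\rho(a,b)^2-|a-b|^2\le\kappa^2\rho(a,b)^4.
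\]
Write $\gamma=\gamma^{x,y}$ and $\ell_j=2^j(\gamma_{2^{-j}}-x)$. Taking $a=x$ and $b=\gamma_{2^{-j}}$, we find $|\ell_{j+1}-\ell_j|\le2^{-j}\kappa\rho(x,y)^2$. So the continuous functions $\ell_j$ converge uniformly. Also $\ell_0=y-x$, and $\nu\cdot\ell_j\le2^{-j}\kappa|\nu|\rho(x,y)^2$ by Proposition \ref{prop:R}(ii). This proves \eqref{eq:log}.

Let $x\ne y$ belong to $\cD$. The geodesic is straight near its ends. Thus $\gamma_t=x+t\,\ora{xy}$ and $\gamma_{1-t}=y+t\,\ora{yx}$ for small $t>0$, and $|\ora{xy}|=|\ora{yx}|=\rho(x,y)$. For $(x',y')$ near $(x,y)$,
\[
\rho(x',y')\le|x'-\gamma_t|+\rho(\gamma_t,\gamma_{1-t})+|\gamma_{1-t}-y'|,
\]
with equality at $(x,y)$. A convex function touched from above by a smooth function is differentiable at the contact point, with the same gradient. This gives the stated gradient at $(x,y)$. Near a diagonal point of $\cD\times\cD$ the formula is clear, since $\rho$ is the Euclidean distance there.
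\end{proof}

\subsection{The Lyapunov function and an It\^o inequality}

\begin{Definition}
Let $\cO$ be $\cD$ or $\cD\times\cD$, and let $m:\bar\cO\to[0,\infty)$ be continuous. A function $u\in C^1(\bar\cO)$ is \emph{$m$-convex} if $u-(\inf_Bm)|\cdot|^2$ is convex on every open ball $B\subset\cO$.
\end{Definition}

\begin{Proposition}\label{prop:Phi}
The function $V$ in \eqref{eq:Phi} is $1$-convex, and there is $\alpha>0$ with $\nabla V(x)\cdot\nu\ge\alpha|\nu|$ for all $x\in\bD$ and $\nu\in\fn(x)$. For suitable $A$ and $M$, the function $\Phi$ has the following properties on $\bD\times\bD$.
\begin{enumerate}[(i)]
\item $\Phi-|x-y|^2$ is $m$-convex, where $m(x,y)=|x-y|^2$.
\item $\nabla_x\Phi\cdot\nu\ge0$ for $\nu\in\fn(x)$, and $\nabla_y\Phi\cdot\nu\ge0$ for $\nu\in\fn(y)$.
\item $|x-y|^2\le\Phi\le C|x-y|^2$, and
\[
|\nabla\Phi|\le C|x-y|,\qquad|\nabla_x\Phi+\nabla_y\Phi|\le C|x-y|^2.
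\]
\end{enumerate}
\end{Proposition}

\begin{proof}
By \eqref{eq:cat} and Lemma \ref{lem:log}, $V$ is $1$-convex. Let $x\in\partial\cD$ and $\nu\in\fn(x)$, and let $b$ be the center of $B_x$. We have $\nu\cdot\ora{xz}\le0$ for all $z$, and $\ora{xz}=z-x$ on $B_x$. Hence $\nu\cdot(x-b)\ge r|\nu|$, and
\[
\nabla V(x)\cdot\nu=-\frac2{|\cD|}\int_\cD\nu\cdot\ora{xz}\,\ud z
\ge\frac2{|\cD|}\int_{B_x}\nu\cdot(x-z)\,\ud z
\ge\frac{2r|B_x|}{|\cD|}|\nu|=:\alpha|\nu|.
\]
Set $M=1+2\max V$, $A=M^2\max(1,2\kappa/\alpha)$ and $G(x,y)=M-V(x)-V(y)\in[1,M]$.

(i) For $a\ge0$ we have $\rho^2/G\ge2a\rho-a^2G$, with equality if $a=\rho/G$. So, on a ball $B\subset\cD\times\cD$,
\[
\frac{\rho^2}G=\sup_{a\ge a_B}\big\{2a\rho+a^2(V(x)+V(y)-M)\big\},
\qquad a_B:=\inf_B\frac{|x-y|}M.
\]
Each function in braces stays convex after subtracting $a_B^2(|x|^2+|y|^2)$, and so does their supremum. Since $A\ge M^2$, (i) follows.

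(ii) By Lemma \ref{lem:log},
\begin{equation}\label{eq:gradPhi}
\nabla_x\Phi=2(x-y)-\frac{2A}G\,\ora{xy}+\frac{A\rho^2}{G^2}\nabla V(x).
\end{equation}
Proposition \ref{prop:R}(ii) and \eqref{eq:log} give $\nabla_x\Phi\cdot\nu\ge(-2\kappa+A\alpha/M^2)|\nu||x-y|^2\ge0$. The second inequality follows by symmetry.

(iii) Use $\rho\le C|x-y|$, formula \eqref{eq:gradPhi}, and the bounds $|\ora{xy}|\le\rho$ and $|\ora{xy}+\ora{yx}|\le4\kappa\rho^2$.
\end{proof}

\begin{Lemma}\label{lem:ito}
If $u$ is $m$-convex and $X$ is a continuous semimartingale with values in $\bar\cO$, then
\[
\ud u(X_t)\ge\nabla u(X_t)\cdot\ud X_t+m(X_t)\,\ud\langle X\rangle_t.
\]
\end{Lemma}

\begin{proof}
If $\cO=\cD\times\cD$, let $J_\varepsilon$ act on each factor. Let $v_\varepsilon$ be a mollification of $u$ at a scale $\eta\le\varepsilon$ with $2\eta<\mathrm{dist}(J_\varepsilon(\bar\cO),\partial\cO)$. At $p\in J_\varepsilon(\bar\cO)$ we have $\nabla^2v_\varepsilon(p)\ge2(\inf_{B(p,2\eta)}m)I$. The function $u_\varepsilon=v_\varepsilon\circ J_\varepsilon$ is smooth near $\bar\cO$. By the chain rule, uniformly on $\bar\cO$,
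\[
u_\varepsilon\to u,\qquad\nabla u_\varepsilon\to\nabla u,\qquad\nabla^2u_\varepsilon\ge(2m-o(1))I.
\]
Apply It\^o's formula to $u_\varepsilon(X)$ and let $\varepsilon\to0$.
\end{proof}

\section{Existence and uniqueness for the reflected BSDE}\label{sec:bsde}

We study the equation
\begin{equation}\label{eq:rbsde}
\left\{\begin{aligned}
&Y_t=\xi+\int_t^Tf(s,Y_s,Z_s)\,\ud s-(K_T-K_t)-\int_t^TZ_s\,\ud W_s,\quad 0\le t\le T,\\
&Y_t\in\bD,\qquad\ud K_t=\nu_t\,\ud\Var_t(K)\ \text{ with }\ \nu_t\in\fn(Y_t)\quad\ud\Var(K)\text{-a.e.}
\end{aligned}\right.
\end{equation}
Here $Y$ and $K$ are continuous and adapted, $K$ has finite variation and starts at $0$, and $Z$ is progressive with $\int_0^T|Z_t|^2\ud t<\infty$ a.s. The second line forces $K$ to move only when $Y\in\partial\cD$. For absolutely continuous $K$ it says that $\dot K\in\fn(Y)$ a.e. In \cite{ACNR} a solution must also satisfy $\E\Var_T(K)<\infty$. We do not need this for uniqueness, and the solution we construct satisfies it.

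\begin{Assumption}\label{ass:data}
Assumptions \ref{ass:R} and \ref{ass:plane} hold, and:
\begin{enumerate}
\item $\xi$ is $\cF_T$-measurable with values in $\bD$;
\item $f:\Omega\times[0,T]\times\bD\times\R^{d\times d'}\to\R^d$ is progressive for fixed $(y,z)$, and
\[
|f(t,y,z)-f(t,y',z')|\le L(|y-y'|+|z-z'|);
\]
\item $f^0_t:=f(t,0,0)$ satisfies $\E\exp\big(\lambda\int_0^T|f^0_t|\,\ud t\big)<\infty$ for all $\lambda>0$.
\end{enumerate}
\end{Assumption}

\begin{Remark}\label{rem:bmo}
In place of (3), \cite{ACNR} assumes that $|f^0|^{1/2}$ is a limit of processes $U$ with $\int_0^TU_t^2\ud t\in L^\infty$, for the norm $\|R\|_{\mathscr B^2}^2=\|\sup_t\E_t\int_t^TR_s^2\ud s\|_{L^\infty}$. This implies (3). Indeed, write $|f^0|^{1/2}=U+R$ with $2\lambda\|R\|_{\mathscr B^2}^2<1$. Then $|f^0|\le2U^2+2R^2$, and the John--Nirenberg inequality \cite[Theorem 2.2]{Ka} gives $\E\exp(2\lambda\int_0^TR_t^2\ud t)\le(1-2\lambda\|R\|_{\mathscr B^2}^2)^{-1}$.
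\end{Remark}

\subsection{A priori bound, stability and uniqueness}

A \emph{solution with defect} $e\in\HP1$ is a solution of \eqref{eq:rbsde} for the generator $f(t,y,z)+e_t$. The next two propositions also hold on any interval $[t_1,T]$, with the same proofs and constants.

\begin{Proposition}\label{prop:apriori}
Let Assumption \ref{ass:data} hold. If $(Y,Z,K)$ is a solution with defect $e$, and $|e|\le g+L|Z|$ for some nonnegative $g\in\HP1$, then
\[
\E\int_0^T|Z_t|^2\ud t\le C\Big(1+\E\int_0^T(|f^0_t|+g_t)\,\ud t\Big).
\]
In particular, taking $g=|e|$, we always have $Z\in\HP2$.
\end{Proposition}

\begin{proof}
Since $V$ is $1$-convex and $\nabla V(Y)\cdot\ud K\ge0$, Lemma \ref{lem:ito} gives
\[
\ud V(Y_t)\ge\big(|Z_t|^2-C(1+|f^0_t|+g_t+|Z_t|)\big)\ud t+\nabla V(Y_t)\cdot Z_t\,\ud W_t.
\]
Use $C|Z|\le\frac12|Z|^2+\frac12C^2$, localize, and take expectations. The claim follows because $V$ is bounded.
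\end{proof}

\begin{Proposition}\label{prop:stab}
Let Assumption \ref{ass:data} hold. There is $C_0=C_0(\cD,L)>0$ such that the weight $\Gamma_t=\exp\big(C_0\int_0^t(1+|f^0_s|)\ud s\big)$ has the following property. If $(Y,Z,K)$ and $(Y',Z',K')$ are solutions with terminal values $\xi,\xi'$ and defects $e,e'$, then for every $t$,
\begin{multline}\label{eq:stab}
|Y_t-Y'_t|^2+\E_t\int_t^T|Z_s-Z'_s|^2\ud s\\
\le C\,\E_t\Big[\Gamma_T|\xi-\xi'|^2+\int_t^T\Gamma_s|Y_s-Y'_s|(|e_s|+|e'_s|)\,\ud s\Big].
\end{multline}
\end{Proposition}

\begin{proof}
Put $\Delta Y=Y-Y'$, $\Delta Z=Z-Z'$, $F=f(\cdot,Y,Z)$ and $F'=f(\cdot,Y',Z')$. We evaluate $\Phi$ and its derivatives at $(Y,Y')$. Apply It\^o's formula to $|\Delta Y|^2$ and Lemma \ref{lem:ito} to $\Phi-|\Delta Y|^2$, and add. By Proposition \ref{prop:Phi}(i) and (ii),
\begin{align*}
\ud\Phi\ge{}&\big(|\Delta Z|^2+|\Delta Y|^2(|Z|^2+|Z'|^2)\big)\ud t\\
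&-\big(\nabla_x\Phi\cdot(F+e)+\nabla_y\Phi\cdot(F'+e')\big)\ud t+\ud N,
\end{align*}
where $\ud N=\nabla_x\Phi\cdot Z\,\ud W+\nabla_y\Phi\cdot Z'\,\ud W$. By Proposition \ref{prop:Phi}(iii) and Young's inequality,
\begin{align*}
\nabla_x\Phi\cdot F+\nabla_y\Phi\cdot F'
&=\nabla_x\Phi\cdot(F-F')+(\nabla_x\Phi+\nabla_y\Phi)\cdot F'\\
&\le C|\Delta Y||\Delta Z|+C|\Delta Y|^2(1+|f^0|+|Z'|)\\
&\le\tfrac12|\Delta Z|^2+|\Delta Y|^2|Z'|^2+C_0(1+|f^0|)\Phi.
\end{align*}
Therefore
\[
\ud(\Gamma\Phi)\ge\Gamma\big(\tfrac12|\Delta Z|^2-C|\Delta Y|(|e|+|e'|)\big)\ud t+\Gamma\,\ud N.
\]
Since $\Gamma_T\in L^2$ and $Z,Z'\in\HP2$, we have $\E[\Gamma_T\langle N\rangle_T^{1/2}]<\infty$. So $\int\Gamma\,\ud N$ is a martingale. Integrate over $[t,T]$, apply $\E_t$, and use $\Gamma\ge1$ and $|\Delta Y|^2\le\Phi\le C|\Delta Y|^2$.
\end{proof}

\begin{Theorem}[Uniqueness]\label{thm:unique}
Under Assumption \ref{ass:data}, equation \eqref{eq:rbsde} has at most one solution.
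\end{Theorem}

\begin{proof}
By \eqref{eq:stab}, two solutions have the same $Y$ and $Z$. These determine $K$.
\end{proof}

\begin{Remark}
Suppose that $f$ does not depend on $z$. Allow any continuous filtration, and replace $\int Z\,\ud W$ by a continuous local martingale. For two solutions without defect, the same computation shows that $\Gamma\Phi(Y,Y')$ is a local submartingale. It is dominated by $C\Gamma_T$, so $\E\rho(Y_t,Y'_t)^2\le C\,\E[\Gamma_T\rho(\xi,\xi')^2]$. With H\"older's inequality, this also gives the stability and uniqueness theorem for general filtrations in \cite[Section 3]{ACNR}.
\end{Remark}

\subsection{Existence for regular data}

We shall pass to the limit twice, each time by the following lemma.

\begin{Lemma}\label{lem:limit}
On a fixed time interval, let $\ud Y^n=(k^n-F^n)\,\ud t+Z^n\,\ud W$, with $(Y^n)$ uniformly bounded. Suppose that
\begin{equation}\label{eq:approxnormal}
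|k^n|\le a^n,\qquad k^n\cdot(x-Y^n)\le\kappa a^n|x-Y^n|^2+\varepsilon_n\quad\text{for all }x\in\bD,
\end{equation}
where the constants $\varepsilon_n$ tend to $0$. Suppose also that $(Y^n,Z^n,F^n,a^n)\to(Y,Z,F,a)$ in $\SP2\times\HP2\times\HP1\times\HP1$, and that $Y$ takes values in $\bD$. Then $\ud Y=(k-F)\,\ud t+Z\,\ud W$ for a progressive $k$ with $|k|\le a$ and $k\in\fn(Y)$ a.e.
\end{Lemma}

\begin{proof}
The sequence $(k^n)$ is uniformly integrable. By the Dunford--Pettis theorem, a subsequence converges weakly in $\HP1$ to some $k$. The equation and the bound $|k^n|\le a^n$ pass to the limit. By uniform integrability, $k^n\cdot(Y^n-Y)\to0$ and $a^n|x-Y^n|^2\to a|x-Y|^2$ in $\HP1$. Hence $k\cdot(x-Y)\le\kappa a|x-Y|^2$ a.e., for each $x\in\bD$. Outside one null set this holds for a countable dense set of $x$, and so for all $x\in\bD$. Thus $k\in\fn(Y)$.
\end{proof}

In the rest of this subsection, $\Omega$ is the Wiener space, $W$ is the coordinate process, and $\|\cdot\|$ is the supremum norm. For a Lipschitz path $h$ with $h_0=0$, write $U^h(\omega)=U(\omega+h)$. By the Cameron--Martin theorem, this shift preserves null sets and convergence in probability.

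\begin{Definition}
A random variable $U$ is \emph{$\Lambda$-regular} if $|U^h-U|\le\Lambda\|h\|$ a.s., for each such $h$. The data $(\xi,f)$ are \emph{regular} if, for some $L$, the variable $\xi$ is $L$-regular, $f$ is defined for all $y\in\R^d$, $|f|\le L$, and
\[
|f(\omega,t,y,z)-f(\omega',t,y',z')|\le L(\|\omega-\omega'\|+|y-y'|+|z-z'|).
\]
\end{Definition}

If $U$ is $\cF_t$-measurable, then $U^h=U^{h_{\cdot\wedge t}}$. To check its regularity we may therefore take $h$ constant on $[t,T]$. For such $h$ we have $(\int_t^\cdot Z\,\ud W)^h=\int_t^\cdot Z^h\,\ud W$, by approximation with simple integrands. So, after time $t$, the shift of a solution of a BSDE solves the BSDE with shifted data.

\begin{Lemma}\label{lem:diff}
Let $\ud Y=b\,\ud t+Z\,\ud W$ on some interval, with $Y$ and $b$ bounded.
\begin{enumerate}[(i)]
\item If every $Y_t$ is $\Lambda$-regular, then $|Z|^2\le d'\Lambda^2$ a.e.
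\item If $Y$ takes values in $\bD$ and $b=k-F$, where $k$ is progressive and $k\in\fn(Y)$, then $|k|\le|F|+\kappa|Z|^2$ a.e.
\end{enumerate}
\end{Lemma}

\begin{proof}
The integral $\int Z\,\ud W$ is bounded, so $Z\in\HP2$. Apply Lebesgue's differentiation theorem to $b$, $Z$ and $|Z|^2$, viewed as $L^1(\Omega)$-valued functions of time. For a.e.\ $s$, we obtain the following limits in $L^1$ as $t\downarrow s$:
\begin{gather*}
\frac{\E_s[Y_t-Y_s]}{t-s}\to b_s,\qquad
\frac{\E_s|Y_t-Y_s|^2}{t-s}\to|Z_s|^2,\\
\frac{\E_s[Y_t\,(v\cdot(W_t-W_s))]}{t-s}\to Z_sv\quad\text{for }v\in\R^{d'}.
\end{gather*}

(i) Let $|v|=1$ and $h_u=\varepsilon((u\wedge t)-s)^+v$. By the Cameron--Martin formula,
\[
\Big|\E_s\Big[Y_t\big(e^{\varepsilon v\cdot(W_t-W_s)-\varepsilon^2(t-s)/2}-1\big)\Big]\Big|
=\big|\E_s[Y_t^h-Y_t]\big|\le\Lambda\varepsilon(t-s).
\]
Divide by $\varepsilon(t-s)$, and let first $\varepsilon\downarrow0$ and then $t\downarrow s$. This gives $|Z_sv|\le\Lambda$. Sum the squares over an orthonormal basis.

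(ii) By Proposition \ref{prop:R}(ii), $k_s\cdot(Y_t-Y_s)\le\kappa|k_s||Y_t-Y_s|^2$. Apply $\E_s$, divide by $t-s$ and let $t\downarrow s$. We get $k_s\cdot(k_s-F_s)\le\kappa|k_s||Z_s|^2$, which implies the claim.
\end{proof}

We now define the penalty. Let $\delta(y)=\mathrm{dist}(y,\bD)$ and
\[
\varphi(y)=\sup\big\{\nu\cdot(y-x)-\kappa|\nu||y-x|^2:\ x\in\bD,\ \nu\in\fn(x),\ |\nu|\le1\big\},\qquad y\in\R^d.
\]
Then $\varphi\ge0$, the function $\varphi+\kappa|\cdot|^2$ is convex, and $\varphi=0$ on $\bD$ by Proposition \ref{prop:R}(ii). Each function $q$ in the supremum satisfies $|\nabla q|^2=|\nu|^2-4\kappa|\nu|q$. So $q^+$ is $1$-Lipschitz, and hence so is $\varphi$. If $x\in\bD$ is a nearest point to $y$, then $y-x\in\fn(x)$. It follows that
\begin{equation}\label{eq:phidelta}
\delta-\kappa\delta^2\le\varphi\le\delta.
\end{equation}

Let $\varphi_j\ge0$ be a mollification of $\varphi$ at scale $1/j$. Then $|\varphi_j-\varphi|\le1/j$, the gradient $\nabla\varphi_j$ is Lipschitz and bounded by $1$, and $\nabla^2\varphi_j\ge-2\kappa I$. The last property gives
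\begin{equation}\label{eq:semiconvex}
\nabla\varphi_j(y)\cdot(x-y)\le\varphi_j(x)-\varphi_j(y)+\kappa|x-y|^2,\qquad x,y\in\R^d.
\end{equation}
Adding two instances of \eqref{eq:semiconvex}, we obtain
\begin{equation}\label{eq:monotone}
(\nabla\varphi_i(x)-\nabla\varphi_j(y))\cdot(x-y)\ge-2\kappa|x-y|^2-2\|\varphi_i-\varphi_j\|.
\end{equation}
Taking for $x$ in \eqref{eq:semiconvex} a point of $\bD$ nearest to $y$, we get $\delta|\nabla\varphi_j|\ge\delta-2\kappa\delta^2-2/j$. Thus
\begin{equation}\label{eq:slope}
|\nabla\varphi_j|\ge\frac12\quad\text{on}\quad\Big\{\frac8j\le\delta\le\frac1{8\kappa}\Big\}.
\end{equation}

\begin{Proposition}\label{prop:local}
Let Assumption \ref{ass:data} hold with regular data, and let $\Lambda\ge1$. There is $\tau>0$, depending only on $\kappa,d',L,\Lambda$, with the following property. Let $0\le t_0<t_1\le T$ with $t_1-t_0\le\tau$, and let $\eta$ be a $\Lambda$-regular, $\cF_{t_1}$-measurable variable with values in $\bD$. Then the reflected BSDE on $[t_0,t_1]$, with generator $f$ and terminal value $\eta$, has a solution such that $K$ is absolutely continuous and $\dot K$ is bounded.
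\end{Proposition}

\begin{proof}
Set $\lambda=4(L+4\kappa d'\Lambda^2)$ and $\beta=2L+3L^2+4\kappa\lambda$. Choose $\tau\in(0,1]$ such that
\[
e^{\beta\tau}\le2,\qquad(L+\lambda)\tau+2\Lambda\sqrt{d'\tau}\le\frac1{8\kappa}.
\]
By \cite{PP}, an unconstrained BSDE with a Lipschitz generator and square-integrable data has a unique solution in $\SP2\times\HP2$. Let $(Y^j,Z^j)$ solve
\[
\ud Y^j_t=\big(\lambda\nabla\varphi_j(Y^j_t)-f(t,Y^j_t,Z^j_t)\big)\ud t+Z^j_t\,\ud W_t,\qquad Y^j_{t_1}=\eta.
\]
The drift is bounded by $\lambda+L$, so the processes $Y^j$ are uniformly bounded.

\smallskip
\noindent{\bf Step 1.} We prove convergence and bound $Z^j$. Fix $t\in[t_0,t_1]$ and a shift $h$ that is constant on $[t,T]$. On $[t,t_1]$, put $\Delta Y=(Y^i)^h-Y^j$ and $\Delta Z=(Z^i)^h-Z^j$. Since $\Delta Y$ and its drift are bounded, $\Delta Z\in\HP2$. It\^o's formula, \eqref{eq:monotone} and Young's inequality give
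\[
\ud|\Delta Y|^2\ge\big(\tfrac12|\Delta Z|^2-\beta|\Delta Y|^2-\|h\|^2-4\lambda\|\varphi_i-\varphi_j\|\big)\ud s+2\Delta Y\cdot\Delta Z\,\ud W.
\]
Using the weight $e^{\beta(s-t)}\le2$ and the bound $|\Delta Y_{t_1}|\le\Lambda\|h\|$, we deduce
\begin{equation}\label{eq:pen}
|\Delta Y_t|^2+\frac12\E_t\int_t^{t_1}|\Delta Z_s|^2\ud s\le4\Lambda^2\|h\|^2+8\lambda\|\varphi_i-\varphi_j\|.
\end{equation}
With $h=0$, this shows that $(Y^j,Z^j)$ converges in $\SP\infty\times\HP2$ to some $(Y,Z)$. With $i=j$, it shows that $Y^j_t$ is $2\Lambda$-regular. Hence $|Z^j|^2\le4d'\Lambda^2$, by Lemma \ref{lem:diff}(i).

\smallskip
\noindent{\bf Step 2.} We show that $Y$ stays in $\bD$. As $\eta\in\bD$, the bound on $Z^j$ gives
\begin{equation}\label{eq:tube}
\delta(Y^j_t)\le\E_t|\eta-Y^j_t|\le(L+\lambda)\tau+2\Lambda\sqrt{d'\tau}\le\frac1{8\kappa}.
\end{equation}
Fix $t$ and let $\sigma=\inf\{s\ge t:\delta(Y^j_s)\le8/j\}$, so that $\sigma\le t_1$. By \eqref{eq:slope} and \eqref{eq:tube}, the drift of $\varphi_j(Y^j)$ on $[t,\sigma)$ is at least
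\[
\lambda|\nabla\varphi_j(Y^j)|^2-L-\kappa|Z^j|^2\ge\frac\lambda4-L-4\kappa d'\Lambda^2=0.
\]
Therefore $\varphi_j(Y^j_t)\le\E_t\varphi_j(Y^j_\sigma)\le9/j$. In the limit, $\varphi(Y_t)=0$ and $\delta(Y_t)\le1/(8\kappa)$. By \eqref{eq:phidelta}, $\delta(Y_t)=0$.

\smallskip
\noindent{\bf Step 3.} By \eqref{eq:semiconvex}, the processes $k^j=\lambda\nabla\varphi_j(Y^j)$ satisfy \eqref{eq:approxnormal} with $a^j=\lambda$ and $\varepsilon_j=\lambda/j$. Lemma \ref{lem:limit}, with $F^j=f(\cdot,Y^j,Z^j)$, gives a solution with $|\dot K|\le\lambda$.
\end{proof}

\begin{Proposition}\label{prop:regular}
Let Assumption \ref{ass:data} hold with regular data. Then \eqref{eq:rbsde} has a solution for which $K$ is absolutely continuous and
\begin{equation}\label{eq:Kbound}
|\dot K_t|\le|f(t,Y_t,Z_t)|+\kappa|Z_t|^2\qquad\ud t\otimes\ud\P\text{-a.e.}
\end{equation}
\end{Proposition}

\begin{proof}
Suppose that $(Y,Z,K)$ is a solution on $[t_1,T]$, and let $h$ be constant on that interval. Then $(Y^h,Z^h,K^h)$ is a solution there, with terminal value $\xi^h$ and defect $e=(f^h-f)(\cdot,Y^h,Z^h)$. Both $|\xi^h-\xi|$ and $|e|$ are at most $L\|h\|$, and $\Gamma_T\le C$. By \eqref{eq:stab}, the finite number $S=\|Y^h-Y\|_{\SP\infty}$ satisfies
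\[
S^2\le C(\|h\|^2+S\|h\|).
\]
So $Y_{t_1}$ is $\Lambda$-regular, for a constant $\Lambda\ge\max(1,L)$ that does not depend on $t_1$.

Let $\tau$ be given by Proposition \ref{prop:local} for this $\Lambda$. That proposition extends any solution on $[t_1,T]$ to $[(t_1-\tau)^+,T]$. Starting at $t_1=T$, we reach $0$ in finitely many steps, and $\dot K$ is bounded. Lemma \ref{lem:diff}(ii) gives \eqref{eq:Kbound}.
\end{proof}

\subsection{Existence for general data}

We return to the original probability space. In view of Remark \ref{rem:bmo}, the following statement contains the existence and uniqueness theorem of \cite[Section 4]{ACNR}.

\begin{Theorem}\label{thm:main}
Under Assumption \ref{ass:data}, the reflected BSDE \eqref{eq:rbsde} has exactly one solution $(Y,Z,K)$. Moreover, $Z\in\HP2$, and $K$ is absolutely continuous and satisfies \eqref{eq:Kbound}. In particular, $\E\Var_T(K)<\infty$.
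\end{Theorem}

\begin{proof}
Uniqueness is Theorem \ref{thm:unique}. By a \emph{cylinder variable} we mean a bounded Lipschitz function of finitely many values of $W$. Those that use only times up to $s$ are dense in $L^1(\cF_s)$.

\smallskip
\noindent{\bf Step 1.} We approximate $(\xi,f)$ by regular data. For $\xi$ we use the device of \cite{ACNR}. Let $c:\R\to\bD$ be a Lipschitz curve through all points of a finite $1/n$-net of $\bD$. There is a simple real $\cF_T$-measurable variable $\zeta$ with $|c(\zeta)-\xi|\le1/n$. If $\zeta'$ is a cylinder variable close enough to $\zeta$ in $L^1$, then $\xi^n=c(\zeta')$ satisfies $\E|\xi^n-\xi|\le2/n$.

Let $\Gamma$ be the weight that Proposition \ref{prop:stab} attaches to $f$. The measure $\mu=\Gamma_t\,\ud t\,\ud\P$ on the progressive sets is finite, and $\int|f^0|\,\ud\mu\le\E\Gamma_T/C_0<\infty$. Hence $f$ defines an element of $L^1(\mu;C(Q_n;\R^d))$, where $Q_n$ is the compact set $\bD\times\{|z|\le n\}$. In this space, finite sums of terms
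\[
\one_{(s,s']}(t)\,\theta\,g(y,z)
\]
are dense, where $\theta$ is a cylinder variable using times up to $s$, and $g$ is bounded and Lipschitz on $\R^d\times\R^{d\times d'}$. Indeed, the processes $\one_{(s,s']}\theta$ span a dense subspace of $L^1(\mu)$, and the functions $g$ are dense in $C(Q_n;\R^d)$.

Choose such a sum within distance $1/n$ of $f$. Compose it with the projection of $z$ onto $\{|z|\le n\}$, and call the result $f^n$. Then there is a progressive $\varepsilon^n\ge0$ such that, for $y\in\bD$ and all $z$,
\begin{equation}\label{eq:fn}
|f^n(t,y,z)-f(t,y,z)|\le\varepsilon^n_t+L|z|\one_{\{|z|>n\}},\qquad\int\varepsilon^n\,\ud\mu\le\frac1n.
\end{equation}
As functionals of the Brownian path, $(\xi^n,f^n)$ are regular data, with a constant that may depend on $n$. We solve the equation on the Wiener space by Proposition \ref{prop:regular}, and compose with $W$. This gives a solution $(Y^n,Z^n,K^n)$ for the data $(\xi^n,f^n)$.

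\smallskip
\noindent{\bf Step 2.} We show that $(Y^n,Z^n)$ converges. Regard $(Y^n,Z^n,K^n)$ as a solution for the fixed generator $f$, with defect $e^n=(f^n-f)(\cdot,Y^n,Z^n)$. By \eqref{eq:fn} and Proposition \ref{prop:apriori}, $(Z^n)$ is bounded in $\HP2$. So the $\ud t\otimes\ud\P$-measure of $\{|Z^n|>n\}$ tends to $0$. Since $\Gamma_T\in L^2$,
\[
\E\int_0^T\Gamma_t|e^n_t|\,\ud t\le\frac1n+L\|Z^n\|_{\HP2}\Big(\E\int_0^T\Gamma_t^2\one_{\{|Z^n_t|>n\}}\ud t\Big)^{1/2}\longrightarrow0.
\]
Consequently the variables
\[
R^{n,p}=\Gamma_T|\xi^n-\xi^p|^2+\int_0^T\Gamma_t(|e^n_t|+|e^p_t|)\,\ud t
\]
tend to $0$ in $L^1$ as $n,p\to\infty$. As $\bD$ is bounded, \eqref{eq:stab} yields
\[
\|Z^n-Z^p\|_{\HP2}^2\le C\,\E R^{n,p},\qquad\sup_t|Y^n_t-Y^p_t|^2\le C\sup_t\E_tR^{n,p}.
\]
The last supremum tends to $0$ in probability, by Doob's maximal inequality. The $Y^n$ are uniformly bounded, so $(Y^n,Z^n)$ converges in $\SP2\times\HP2$ to some $(Y,Z)$. The process $Y$ takes values in $\bD$, and $Y_T=\xi$.

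\smallskip
\noindent{\bf Step 3.} By Step 2, we have the following limits in $\HP1$:
\begin{align*}
F^n&:=f^n(\cdot,Y^n,Z^n)=f(\cdot,Y^n,Z^n)+e^n\longrightarrow F:=f(\cdot,Y,Z),\\
a^n&:=|F^n|+\kappa|Z^n|^2\longrightarrow|F|+\kappa|Z|^2.
\end{align*}
By Propositions \ref{prop:regular} and \ref{prop:R}(ii), $k^n=\dot K^n$ satisfies \eqref{eq:approxnormal} with $\varepsilon_n=0$. Let $k$ be the process given by Lemma \ref{lem:limit}, and put $K_t=\int_0^tk_s\,\ud s$. Then $(Y,Z,K)$ solves \eqref{eq:rbsde} and satisfies \eqref{eq:Kbound}.
\end{proof}

\begin{Remark}
Assumption \ref{ass:plane} was used only to apply Theorem \ref{thm:cat}. Theorem \ref{thm:main} therefore holds in every dimension, for bounded domains that satisfy Assumption \ref{ass:R} and for which $(\bD,\rho)$ is CAT(0). All bounded convex domains are of this kind.
\end{Remark}

\begin{thebibliography}{99}

\bibitem{AKP} S. Alexander, V. Kapovitch and A. Petrunin, \emph{An Invitation to Alexandrov Geometry: CAT(0) Spaces}, Springer, 2019; arXiv:1701.03483.

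\bibitem{ACNR} M. Arnaudon, J.-F. Chassagneux, S. Nadtochiy and A. Richou, Martingales on a Euclidean manifold with a boundary and reflected BSDEs in non-convex domains, arXiv:2512.13200 (2025).

\bibitem{Bi} R. L. Bishop, The intrinsic geometry of a Jordan domain, \emph{Int. Electron. J. Geom.} 1 (2008), 33--39.

\bibitem{Bl} F. Blache, Backward stochastic differential equations on manifolds, \emph{Probab. Theory Related Fields} 132 (2005), 391--437.

\bibitem{BBK} M. Bramson, K. Burdzy and W. Kendall, Shy couplings, CAT(0) spaces, and the lion and man, \emph{Ann. Probab.} 41 (2013), 744--784.

\bibitem{BH} M. R. Bridson and A. Haefliger, \emph{Metric Spaces of Non-Positive Curvature}, Springer, 1999.

\bibitem{CNR} J.-F. Chassagneux, S. Nadtochiy and A. Richou, Reflected BSDEs in non-convex domains, \emph{Probab. Theory Related Fields} 183 (2022), 1237--1284.

\bibitem{CN} P. Cheridito and K. Nam, BSDEs with terminal conditions that have bounded Malliavin derivative, \emph{J. Funct. Anal.} 266 (2014), 1257--1285.

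\bibitem{Cl} F. H. Clarke, \emph{Optimization and Nonsmooth Analysis}, Wiley, 1983.

\bibitem{Da} R. W. R. Darling, Constructing gamma-martingales with prescribed limit, using backwards SDE, \emph{Ann. Probab.} 23 (1995), 1234--1261.

\bibitem{GP} A. Gegout-Petit and \'E. Pardoux, \'Equations diff\'erentielles stochastiques r\'etrogrades r\'efl\'echies dans un convexe, \emph{Stochastics Stochastics Rep.} 57 (1996), 111--128.

\bibitem{HR} J. Harter and A. Richou, A stability approach for solving multidimensional quadratic BSDEs, \emph{Electron. J. Probab.} 24 (2019); arXiv:1606.08627.

\bibitem{JK} W. J\"ager and H. Kaul, Uniqueness and stability of harmonic maps and their Jacobi fields, \emph{Manuscripta Math.} 28 (1979), 269--291.

\bibitem{Ka} N. Kazamaki, \emph{Continuous Exponential Martingales and BMO}, Lecture Notes in Math. 1579, Springer, 1994.

\bibitem{K90} W. S. Kendall, Probability, convexity, and harmonic maps with small image I: uniqueness and fine existence, \emph{Proc. London Math. Soc.} (3) 61 (1990), 371--406.

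\bibitem{K91} W. S. Kendall, Convexity and the hemisphere, \emph{J. London Math. Soc.} (2) 43 (1991), 567--576.

\bibitem{LS} P.-L. Lions and A.-S. Sznitman, Stochastic differential equations with reflecting boundary conditions, \emph{Comm. Pure Appl. Math.} 37 (1984), 511--537.

\bibitem{PP} \'E. Pardoux and S. Peng, Adapted solution of a backward stochastic differential equation, \emph{Systems Control Lett.} 14 (1990), 55--61.

\end{thebibliography}

\end{document}
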